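\documentclass[11pt]{article}

\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\Os}{\mathcal O_b}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Explosion Criteria for L\'evy-Driven SDEs without Monotonicity}
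\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the equation $\dd X_t=-b(X_t)\,\dd t+\dd L_t$ on the real line. Li,
Shiozawa and Wang characterized almost-sure explosion to $-\infty$, and uniform
boundedness of the mean explosion time, for drifts that are positive and
monotone in the tails. We give deterministic necessary and sufficient
conditions for both properties, for every locally Lipschitz drift and every
pure-jump L\'evy process. The conditions use a variational extension of the
Osgood integral. We prove that the classical Osgood integral can take its
place, for all drifts tending to infinity, if and only if the characteristic
exponent of $L$ grows at most linearly. For arbitrary noise it can do so
whenever $1/b$ has finite $2$-variation, and the exponent $2$ is optimal. In
general, Osgood's condition is neither necessary nor sufficient. For Cauchy
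noise all the criteria are explicit, and the supremum of the mean explosion
times equals $\int_\R\arccot b(x)\,\dd x$.
\end{abstract}

\section{Introduction}

\subsection{Background}
Two classical tests decide whether a one-dimensional motion reaches infinity in
finite time. Osgood's test applies to $\dot x=-b(x)$ with $b>0$, and asks
whether $1/b$ is integrable at $-\infty$. Feller's test~\cite{Feller} applies
to diffusions. Neither requires a monotone drift. This paper gives a test of
the same generality for the stochastic differential equation (SDE)
\[
    \dd X_t=-b(X_t)\,\dd t+\dd L_t
\]
driven by a pure-jump L\'evy process $L$, and determines for which noises the
test reduces to Osgood's.

The closest earlier work is that of Li, Shiozawa and Wang~\cite{LSW}. They
assume that, near $-\infty$, the drift dominates a positive monotone function
with integrable reciprocal. With an access condition and a probabilistic return
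condition, this gives almost-sure explosion \cite[Theorem~1.4]{LSW}. A monotone
minorant of the same kind near $+\infty$ gives a uniform bound on the mean
explosion time \cite[Theorem~1.5]{LSW}. They prove the converses when $b$
itself is positive and monotone in the tails \cite[Theorem~1.8]{LSW}.
Monotonicity is also assumed in the Osgood criterion of Le\'on and
Villa~\cite{LV} for equations with additive noise. For other jump models, see
D\"oring and Kyprianou~\cite{DK} on driftless stable SDEs, and Li, Yang and
Zhou~\cite{LYZ} on nonlinear branching processes.

Two new effects appear when the drift oscillates. The noise can carry the path
across narrow regions where $b$ is small, and so cause explosion. The
compensator of the small jumps can also hold the path in such regions, and so
prevent explosion. We show that both effects occur. A general test must
therefore involve the L\'evy measure.

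Our test is of Lyapunov type. Its exactness rests on representing a mean
crossing time as a supremum over smooth subsolutions. Representations of this
kind are familiar in stochastic control \cite{FV}, and we smooth by Krylov's
method of shaking the coefficients~\cite{Krylov}. Different variational formulas
for exit times, in the setting of semi-Dirichlet forms, are given
in~\cite{HKMW}. Because the noise is additive, our constraint involves only
multiplication by $b$ and a convolution operator, so the test can be evaluated
by harmonic analysis.

\subsection{Main result: An explosion test for arbitrary drift and noise}
Let $\nu\ne0$ be a L\'evy measure on $\R\setminus\{0\}$, and let $L$ be the
L\'evy process with $\E e^{i\xi L_t}=e^{-t\psi(\xi)}$, where
\[
    \psi(\xi)=\int\bigl(1-e^{i\xi z}+i\xi z\mathbf 1_{\{|z|\le1\}}\bigr)
    \,\nu(\dd z).
\]
All drifts $b:\R\to\R$ are locally Lipschitz. Let $X^x$ solve
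\begin{equation}\label{eq:sde}
    X_t^x=x-\int_0^tb(X_s^x)\,\dd s+L_t .
\end{equation}
We write $T_-^x$ and $T_+^x$ for its explosion times to $-\infty$ and
$+\infty$, and make both states absorbing. Put
$\tau_l^x:=\inf\{t\ge0:X_t^x\le l\}$.

For $g\in C_c^\infty(\R)$, define
\[
    Kg(x):=\int\Bigl(zg(x)\mathbf 1_{\{|z|\le1\}}
    -\int_x^{x+z}g(y)\,\dd y\Bigr)\nu(\dd z).
\]
For an open interval $I$, the \emph{generalized Osgood integral} is
\begin{equation}\label{eq:O}
    \Os(I):=\sup\Bigl\{\int g\,\dd x:\ g\in C_c^\infty(I),\ g\ge0,\
    bg+Kg\le1\text{ on }\R\Bigr\}.
\end{equation}
Without noise it would equal $\int_I\dd x/b^+$, where
$b^\pm:=\max\{\pm b,0\}$.

The symbol $\partial$ denotes either $-\infty$ or $+\infty$. A
\emph{neighbourhood} of $\partial$ is an open half-line ending at $\partial$,
and $\int_\partial$ denotes an integral over a sufficiently small
neighbourhood. We say that $\Os$ \emph{converges at} $\partial$ if
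$\Os(I)<\infty$ for some neighbourhood $I$ of $\partial$, and that it
\emph{diverges} there otherwise.

\begin{condition}[Return]\label{cond:return}
For every $a\in\R$ and $n\ge1$, there is a probability density
$g\in C_c^\infty((a-1,\infty))$ such that $\int_{-\infty}^ng\,\dd x\le1/n$ and
$bg+Kg\ge0$ on $[a,\infty)$.
\end{condition}

\begin{condition}[Left tail]\label{cond:left}
$\Os$ converges at $-\infty$.
\end{condition}

\begin{condition}[Right tail]\label{cond:right}
$\Os$ converges at $+\infty$.
\end{condition}

We shall also use the access condition of \cite{LSW}:
\begin{equation}\label{eq:access}
    \nu((-\infty,0))>0\quad\text{or}\quad
    b(x)+\int_{(0,1]}z\,\nu(\dd z)>0\ \text{ for all }x\in\R .
\end{equation}

\begin{theorem}[Explosion]\label{thm:as}
Condition~\ref{cond:left} holds if and only if $\Pp(T_-^x<\infty)>0$ for some
$x\in\R$. Moreover,
\[
    \Pp(T_-^x<\infty)=1\quad\text{for every }x\in\R
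\]
if and only if Conditions~\ref{cond:return} and~\ref{cond:left} hold.
\end{theorem}

\begin{theorem}[Mean explosion time]\label{thm:mean}
We have $\sup_x\E T_-^x<\infty$ if and only if Conditions~\ref{cond:return},
\ref{cond:left} and~\ref{cond:right} hold. If $b\ge0$ near $+\infty$, then
Condition~\ref{cond:return} may be replaced here by~\eqref{eq:access}.
Furthermore, if $T_+^x=\infty$ almost surely for every $x$, then
\begin{equation}\label{eq:formula}
    \sup_{x\in\R}\E T_-^x=\Os(\R).
\end{equation}
\end{theorem}

\begin{remark}\label{rem:return}
Condition~\ref{cond:return} is the analytic form of the property
\begin{equation}\label{eq:return}
    \Pp(\tau_l^x<\infty)=1\quad\text{for every }x>l .
\end{equation}
More precisely, it holds if and only if \eqref{eq:return} holds for every level
$l$. This in turn is equivalent to the two hypotheses used in \cite{LSW},
namely \eqref{eq:access} and \eqref{eq:return} for one level $l$.
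\end{remark}

\subsection{Sharp Osgood criteria and stable noise}
We next compare $\Os$ with $\int\dd x/b$. The results apply at either end, so
they verify or refute both tail conditions. Set
\[
    d_\nu:=\liminf_{\xi\to+\infty}\frac{\Im\psi(\xi)}{\xi}\in[-\infty,\infty].
\]

\begin{theorem}[The exact range of Osgood's test]\label{thm:range}
\leavevmode
\begin{enumerate}
\item Suppose that $\psi(\xi)=O(\xi)$ as $\xi\to\infty$, and that
$\liminf_{x\to\partial}b(x)>-d_\nu$. Then $\Os$ converges at $\partial$ if and
only if
\[
    \int_\partial\frac{\dd x}{b(x)+d_\nu}<\infty .
\]
\item Suppose that $\limsup_{\xi\to\infty}|\psi(\xi)|/\xi=\infty$. Then there
is a smooth $b>0$, tending to infinity at both ends, such that
\[
    \int_{-\infty}^0\frac{\dd x}{b(x)}=\int_0^\infty\frac{\dd x}{b(x)}=\infty
    \quad\text{and}\quad\sup_{x\in\R}\E T_-^x<\infty .
\]
\end{enumerate}
\end{theorem}

Part~(i) includes the symmetric Cauchy process, with $d_\nu=0$, and every noise
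of bounded variation, with $d_\nu=\int_{|z|\le1}z\,\nu(\dd z)$. For the other
noises some restriction on the drift is needed, but much less than
monotonicity. Recall that $f$ has finite $p$-variation on an interval if the
sums $\sum_j|f(x_{j+1})-f(x_j)|^p$ are bounded over all finite increasing
sequences in that interval.

\begin{theorem}[Osgood's test under finite $p$-variation]\label{thm:var}
Let $\gamma\in(1,2]$ satisfy $\int_{|z|\le1}|z|^\gamma\,\nu(\dd z)<\infty$,
and put $p=\gamma/(\gamma-1)$. Let $f\ge0$ have finite $p$-variation near
$\partial$.
\begin{enumerate}
\item If $bf\ge1$ near $\partial$ and $\int_\partial f\,\dd x<\infty$, then
$\Os$ converges at $\partial$.
\item If $bf\le1$ near $\partial$ and $\int_\partial f\,\dd x=\infty$, then
$\Os$ diverges at $\partial$.
\end{enumerate}
For each $\gamma$, the theorem becomes false if $p$ is replaced by a larger
number.
\end{theorem}

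The choice $\gamma=p=2$ is allowed for every $\nu$, and bounded monotone
functions have finite $2$-variation. Thus Theorems~\ref{thm:as},
\ref{thm:mean} and~\ref{thm:var} contain Theorems~1.4, 1.5 and~1.8
of~\cite{LSW}.

For many noises, Osgood's condition is sufficient with no bound on the
oscillation of $b$. Put
\[
    h(r):=\int_{|z|\le1}\Bigl(1\wedge\frac{z^2}{r^2}\Bigr)\nu(\dd z).
\]
We say that the noise has \emph{order greater than one} if $h(1)>0$ and there
are $\alpha>1$ and $c>0$ with
\begin{equation}\label{eq:scaling}
    h(r)\ge c(R/r)^\alpha h(R),\quad 0<r\le R\le1 .
\end{equation}

\begin{theorem}[Sufficiency of Osgood's condition]\label{thm:suff}
\leavevmode
\begin{enumerate}
\item Let $b>0$ near $\partial$ and $\int_\partial\dd x/b<\infty$. Then $\Os$
converges at $\partial$ in each of the following cases:
\textup{(a)} $\nu$ is symmetric;
\textup{(b)} $\liminf_{x\to\partial}b(x)>-d_\nu$;
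\textup{(c)} the noise has order greater than one.
In case \textup{(a)}, if $b>0$ on $\R$, then
$\sup_x\E T_-^x\le\int_\R\dd x/b$.
\item Suppose that
\begin{equation}\label{eq:bad}
    \liminf_{\xi\to+\infty}\frac{\Im\psi(\xi)}{\xi+\Re\psi(\xi)}=-\infty .
\end{equation}
Then there is a smooth $b>0$, tending to infinity at both ends, such that
$\int_\R\dd x/b<\infty$ and $\Os$ diverges at $\partial$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Stable classification]\label{cor:stable}
Let $\nu(\dd z)=(c_+\mathbf 1_{\{z>0\}}+c_-\mathbf 1_{\{z<0\}})
|z|^{-1-\alpha}\,\dd z$ with $\alpha\in(0,2)$. Among drifts tending to infinity
at $\partial$, the condition $\int_\partial\dd x/b<\infty$ is, for convergence
of $\Os$ at $\partial$,
\begin{enumerate}
\item necessary and sufficient if $\alpha<1$, or if $\alpha=1$ and $c_+=c_-$;
\item sufficient but not necessary if $\alpha>1$, or if $\alpha=1$ and
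$c_+>c_-$;
\item neither necessary nor sufficient if $\alpha=1$ and $c_+<c_-$.
\end{enumerate}
\end{corollary}

For noise of order greater than one there is an explicit substitute for
Osgood's test. It uses the scale at which the drift balances the noise,
\[
    \varrho(x):=\max\Bigl\{r\in(0,1]:\ \max_{|y-x|\le r}b(y)\le rh(r)\Bigr\},
\]
which is modelled on Otelbaev's function in Sturm--Liouville theory.

\begin{theorem}[A test at the scale of the noise]\label{thm:scale}
Let the noise have order greater than one, and let $b\ge0$ near $\partial$. If
$\Os$ converges at $\partial$, then
\begin{equation}\label{eq:scale-test}
    \int_\partial\frac{\dd x}{\varrho(x)h(\varrho(x))}<\infty .
\end{equation}
The converse holds provided that, for every $\lambda\in(0,1)$, there is
$C_\lambda<\infty$ such that
\begin{equation}\label{eq:remez}
    \sup\nolimits_Jb\le C_\lambda\sup\nolimits_Eb
\end{equation}
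for all intervals $J$ near $\partial$ with $|J|\le1$ and all Borel sets
$E\subset J$ with $|E|\ge\lambda|J|$.
\end{theorem}

\begin{example}[A drift with infinitely many zeros]
Let $b(x)=|x|^q\sin^2x$ with $q>0$, and let $\nu$ be as in
Corollary~\ref{cor:stable} with $\alpha\in(1,2)$. Then \eqref{eq:access}
holds, and so does \eqref{eq:remez}, since
$\sin^2x\asymp\dist(x,\pi\mathbb Z)^2$. For $x=n\pi+y$ with $|y|\le\pi/2$ and
$|n|$ large, the definition of $\varrho$ gives
$\varrho^{1-\alpha}\asymp|n|^q(|y|+\varrho)^2$. Hence
\[
    \varrho(x)h(\varrho(x))\asymp|n|^q\bigl(|y|+|n|^{-q/(1+\alpha)}\bigr)^2,
\]
and the $n$th period contributes a term of order $|n|^{-q\alpha/(1+\alpha)}$ to
\eqref{eq:scale-test}. Thus $\sup_x\E T_-^x<\infty$ if $q>1+1/\alpha$, and
there is almost surely no explosion if $q\le1+1/\alpha$. Without noise, every
solution is bounded.
\end{example}

\subsection{Application to Cauchy noise}
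For Cauchy noise, all three conditions can be evaluated for every drift. We
take $\arccot$ with values in $(0,\pi)$.

\begin{theorem}\label{thm:cauchy}
Let $\nu(\dd z)=\dd z/(\pi z^2)$. Then $\Os(I)=\int_I\arccot b(x)\,\dd x$ for
every open interval $I$, and
\[
    \sup_{x\in\R}\E T_-^x=\int_\R\arccot b(x)\,\dd x .
\]
Moreover, $\Pp(T_-^x<\infty)=1$ for every $x\in\R$ if and only if
\[
    \int_{-\infty}^0\frac{\dd x}{1+b^+(x)}<\infty\quad\text{and}\quad
    \int_1^\infty\frac{\dd x}{x(1+b^-(x))}=\infty .
\]
\end{theorem}

For the Riccati drift $b(x)=x^2+a$ the supremum equals $\pi/\Re\sqrt{a+i}$, as
one expects from Lloyd's solvable model of Cauchy disorder~\cite{Lloyd}.

Two questions are left open. We do not evaluate \eqref{eq:O} in closed form for
every pair $(b,\nu)$; Remark~\ref{rem:no-test} shows that in general no test of
the form $\int\Theta(b)\,\dd x<\infty$ exists. Also, Theorem~\ref{thm:suff}
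does not characterize all noises for which Osgood's condition is merely
sufficient.

\medskip
Section~\ref{sec:conditions} identifies the probabilistic meaning of the three
conditions, and Section~\ref{sec:main} deduces Theorems~\ref{thm:as}
and~\ref{thm:mean}. Section~\ref{sec:osgood} compares $\Os$ with the Osgood
integral. Section~\ref{sec:order} treats noise of order greater than one, and
Section~\ref{sec:cauchy} treats Cauchy noise.

\section{The Probabilistic Meaning of the Conditions}\label{sec:conditions}

\subsection{Preliminaries}
The process $X^x-L$ solves an ordinary differential equation that is locally
Lipschitz in space. We use two standard pathwise consequences.

\emph{Comparison.} If two solutions are driven by the same noise, and the first
has the larger function $b$ and the smaller initial value, then it stays below
the second in $[-\infty,\infty]$.

\emph{Stability.} If $X^x$ is finite on $[0,t]$ and $b_n\to b$ locally
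uniformly, then the solutions with drifts $b_n$ converge to $X^x$ uniformly on
$[0,t]$.

Let $g\in C_c^\infty(\R)$ and $u(x)=\int_{-\infty}^xg$. The generator of
\eqref{eq:sde} maps $u$ to $-(bg+Kg)$. This function is continuous, and
\begin{equation}\label{eq:decay}
    |Kg(x)|\le\|g\|_1\,\nu\bigl(\{|z|\ge\dist(x,\supp g)\}\bigr),
    \quad x\notin\supp g .
\end{equation}
So $u$ and $bg+Kg$ extend continuously to $[-\infty,\infty]$, the latter by
zero. It\^o's formula and bounded convergence give, for bounded stopping times
$\eta$,
\begin{equation}\label{eq:dynkin}
    \E u(X_\eta^x)=u(x)-\E\int_0^\eta(bg+Kg)(X_s^x)\,\dd s .
\end{equation}
Throughout, $\phi_\eps$ is an even smooth probability density supported in
$[-\eps,\eps]$.

\begin{lemma}[Li, Shiozawa and Wang]\label{lem:lsw}
\leavevmode
\begin{enumerate}
\item $X^x$ leaves every bounded interval almost surely.
\item If $b\ge0$ near $+\infty$, or if \eqref{eq:return} holds for some $l$,
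then $T_+^x=\infty$ almost surely for every $x$.
\item \eqref{eq:access} holds if and only if $\Pp(\tau_l^x<\infty)>0$ for all
$l<x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are Lemmas~2.2 and~2.1 of \cite{LSW}. If \eqref{eq:access}
fails, some level cannot be crossed downwards \cite[Remark~1.6(ii)]{LSW}. If it
holds and $b(y)\ge y^2$ near $-\infty$, then $\Pp(T_-^x<\infty)>0$ for every
$x$ by \cite[Proposition~3.5]{LSW}. We can arrange this lower bound by
increasing $b$ on $(-\infty,l)$, which does not change $\tau_l^x$.
\end{proof}

\subsection{Conditions~\ref{cond:left} and~\ref{cond:right}}
For $\eps>0$, let $Y^{s,x}$ be the solution started from $x$ at time $s$, with
$b$ replaced by $\max_{|y|\le\eps}b(\cdot+y)$. For $l<r$, define the crossing
time
\[
    \sigma^\eps_{l,r}:=\inf\{t\ge0:\ Y_t^{s,r}\le l
    \text{ for some rational }s\in[0,t]\}.
\]

\begin{lemma}[Smoothing the crossing time]\label{lem:cross}
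If $[l-\eps,r+\eps]\subset I$, then $\E\sigma^\eps_{l,r}\le\Os(I)$.
\end{lemma}

\begin{proof}
Fix $N>0$. For $x\in[-\infty,\infty]$, put
\[
    \sigma(x):=N\wedge\sigma^\eps_{l,r}\wedge\inf\{t\ge0:Y_t^{0,x}\le l\},
    \qquad w(x):=\E\sigma(x).
\]
By comparison, $w$ is nondecreasing. It vanishes for $x\le l$ and equals
$\E[N\wedge\sigma^\eps_{l,r}]$ for $x\ge r$. For rational $t>0$ we have
$\sigma(x)\le t+\sigma'(Y_t^{0,x})$, where $\sigma'$ is built in the same way
from the noise $L_{t+\cdot}-L_t$. Hence $w(x)\le t+\E w(Y_t^{0,x})$.

If $|y|\le\eps$, then $X^x-y$ solves the equation with drift function
$b(\cdot+y)$, so $X^x-y\ge Y^{0,x-y}$. Therefore
\[
    w(x-y)\le t+\E w(X_t^x-y).
\]
It follows that $u:=w*\phi_\eps$ satisfies $u(x)\le t+\E u(X_t^x)$. The function
$g:=u'$ is nonnegative and belongs to $C_c^\infty(I)$. Dividing
\eqref{eq:dynkin} by $t$ and letting $t\downarrow0$ gives $bg+Kg\le1$. Thus
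$\E[N\wedge\sigma^\eps_{l,r}]=\int g\le\Os(I)$, and we let $N\to\infty$.
\end{proof}

\begin{proposition}\label{prop:O}
Let $a\in\R$.
\begin{enumerate}
\item $\Os((-\infty,a))\le t/\Pp(T_-^a\le t)$ for $t>0$, and
$\Os(\R)\le\sup_x\E T_-^x$.
\item If $T_-^x=\infty$ almost surely for every $x$, then
$\Os((-\infty,a))=\infty$.
\item If $a<l<x$ and $T_+^x=\infty$ almost surely, then
$\E\tau_l^x\le\Os((a,\infty))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $g$ be as in \eqref{eq:O}, let $m=\int g$, and let $x$ lie to the right
of $\supp g$. Then $u(x)=m$, $u\le m$ and $u(-\infty)=0$. Taking
$\eta=t\wedge T_-^x$ in \eqref{eq:dynkin} gives
\[
    m\,\Pp(T_-^x\le t)\le\E[t\wedge T_-^x].
\]
Both bounds follow, the second by letting $t\to\infty$.

(ii) Put $r=a-1$ and $t_0=0$. Start a solution of \eqref{eq:sde} from $r-2$ at
time $t_j$, and let $t_{j+1}$ be the time at which it enters $[r-1,\infty)$.
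The successive durations are independent copies of a random variable in
$(0,\infty]$, so $t_j\to\infty$. Almost surely, none of these pieces explodes.

Fix $t$ and take $\eps=1/n$. By stability, for all large $n$, each
$Y^{t_j,r-2}$ stays in $(-n,r)$ on $[t_j,t_{j+1})\cap[0,t]$, and exceeds $r-2$
at $t_{j+1}$ if $t_{j+1}\le t$. By comparison and induction on $j$, every
$Y^{s,r}$ stays above these pieces on $[s,t]$. Hence
$\sigma^{1/n}_{-n,r}\to\infty$ almost surely. Now apply Lemma~\ref{lem:cross}
and Fatou's lemma.

(iii) Fix $l'\in(a,l)$ and let $t<\tau_l^x$. On $[0,t]$ the path $X^x$ is
bounded and exceeds $l$. For $\eps=1/n$ with $n$ large, $Y^{0,x}$ therefore
stays in $(l',n)$ on $[0,t]$, and every $Y^{s,n}$ stays above it. Thus
$\liminf_n\sigma^{1/n}_{l',n}\ge\tau_l^x$, and we conclude as in (ii).
\end{proof}

\subsection{Condition~\ref{cond:return}}

\begin{proposition}\label{prop:return}
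Condition~\ref{cond:return} holds if and only if \eqref{eq:return} holds for
every $l$.
\end{proposition}

\begin{proof}
Assume Condition~\ref{cond:return}. Let $a<x\le n$, take the corresponding $g$,
and choose $r>n$ to the right of its support. By Lemma~\ref{lem:lsw}(i), $X^x$
leaves $(a,r)$. By \eqref{eq:dynkin}, it does so upwards with probability at
most $u(x)\le1/n$. Hence $\Pp(\tau_a^x=\infty)\le1/n$ for all large $n$.

For the converse, we may assume $n>a$. Put $l=a-1/2$. Let $Z^x$ be the solution
with $b$ replaced by $\min_{|y|\le\eps}b(\cdot+y)$, and let $w(x)$ be the
probability that $Z^x$ enters $[r,\infty]$ before $[-\infty,l]$. Then $w$ is
nondecreasing, vanishes for $x\le l$ and equals $1$ for $x\ge r$. Almost
surely, $X^{n+1}$ enters $(-\infty,a-1]$ and is bounded until then. By
stability, we can choose $r>n+1$ and $\eps<1/4$ so that $w(n+1)\le1/n$.

Let $x\ge a$, $|y|\le\eps$ and $\eta=t\wedge\tau^x_{a-1/4}$. We have
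$Z^{x-y}\ge X^x-y$, and the right side exceeds $l$ before time $\eta$. The
strong Markov property gives
\[
    w(x-y)\ge\E w(Z_\eta^{x-y})\ge\E w(X_\eta^x-y).
\]
So $u:=w*\phi_\eps$ satisfies $u(x)\ge\E u(X_\eta^x)$. Dividing
\eqref{eq:dynkin} by $t$ and letting $t\downarrow0$ shows that $g:=u'$
satisfies $bg+Kg\ge0$ on $[a,\infty)$. It is a probability density in
$C_c^\infty((a-1,\infty))$, and $u(n)\le w(n+1)\le1/n$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:main}

We use the renewal argument of \cite[Proposition~4.1]{LSW} in the following
form.

\begin{lemma}\label{lem:renewal}
Let $S^x$ denote either $T_-^x$ or $\tau_l^x$. Suppose that \eqref{eq:return}
holds at a level $a$ with $\Pp(S^a<\infty)>0$. Then $S^x<\infty$ almost surely
for every $x$.
\end{lemma}

\begin{proof}
Choose $t$ with $q:=\Pp(S^a\le t)>0$. By comparison, $\Pp(S^y\le t)\ge q$ for
all $y\le a$. By Lemma~\ref{lem:lsw}(ii) and \eqref{eq:return}, the process
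visits $[-\infty,a]$ after any finite stopping time. Wait for such a visit, run
the process for time $t$, and repeat. After $n$ rounds, the strong Markov
property gives $\Pp(S^x=\infty)\le(1-q)^n$.
\end{proof}

This lemma, Lemma~\ref{lem:lsw}(iii) and Proposition~\ref{prop:return} prove
Remark~\ref{rem:return}.

\begin{proof}[Proof of Theorem~\ref{thm:as}]
The first assertion follows from Proposition~\ref{prop:O}(i) and (ii).
Almost-sure explosion from every state implies \eqref{eq:return} for every $l$,
and hence both conditions. The converse follows from the first assertion,
Proposition~\ref{prop:return} and Lemma~\ref{lem:renewal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Since $\tau_l^x\uparrow T_-^x$ as $l\to-\infty$, Proposition~\ref{prop:O}(i)
and (iii) give \eqref{eq:formula}. If $\sup_x\E T_-^x<\infty$, then
$\Os(\R)<\infty$ and \eqref{eq:return} holds for every $l$. So the three
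conditions and \eqref{eq:access} hold.

Conversely, assume Conditions~\ref{cond:left} and~\ref{cond:right}. Assume also
either Condition~\ref{cond:return}, or \eqref{eq:access} with $b\ge0$ near
$+\infty$. In both cases, Lemma~\ref{lem:lsw} shows that there is no right
explosion and that $\Pp(\tau_l^x<\infty)>0$ for all $l<x$.
Proposition~\ref{prop:O}(iii) gives $l\in\R$ and $M>0$ with
$\sup_x\E\tau_l^x\le M$. By Theorem~\ref{thm:as}, explosion is possible from
some level, and hence from $l$. Choose $t$ with $q:=\Pp(T_-^l\le t)>0$.
Markov's inequality, comparison and the strong Markov property give
\[
    \inf_{x\in\R}\Pp(T_-^x\le2M+t)\ge q/2 .
\]
Iteration yields $\sup_x\E T_-^x\le2(2M+t)/q$.
\end{proof}

\section{Comparison with the Osgood Integral}\label{sec:osgood}

\subsection{Reduction to small jumps}
Define $K_0$ and $\psi_0$ like $K$ and $\psi$, with $\nu$ restricted to
$[-1,1]$. Then $\psi-\psi_0$ is bounded, and
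$|Kg-K_0g|\le\nu(\{|z|>1\})\|g\|_1$. Put $\kappa(y)=\nu((y,1])$ for $y>0$ and
$\kappa(y)=-\nu([-1,y))$ for $y<0$. This kernel vanishes for $|y|\ge1$, and
$\int|y\kappa(y)|\,\dd y<\infty$. The operator $K_0$ and its adjoint are
\[
    K_0f(x)=\int\bigl(f(x)-f(x+y)\bigr)\kappa(y)\,\dd y,\qquad
    K_0^*f(x)=\int\bigl(f(x)-f(x-y)\bigr)\kappa(y)\,\dd y .
\]
Their Fourier multipliers are $k(\xi):=\psi_0(\xi)/(i\xi)$ and
$\overline{k(\xi)}$. We also have
\begin{equation}\label{eq:comm}
    K_0(\chi f)(x)-\chi(x)K_0f(x)
    =\int\bigl(\chi(x)-\chi(x+y)\bigr)f(x+y)\kappa(y)\,\dd y .
\end{equation}
This is bounded by $C\|\chi'\|_\infty\|f\|_\infty$, and the same bound holds
for $K_0^*$. A \emph{cutoff} will be a smooth compactly supported function with
values in $[0,1]$.

\begin{lemma}\label{lem:test}
\leavevmode
\begin{enumerate}
\item Let $\Os$ diverge at $\partial$, and let
$0<\delta\le1/(1+\nu(\{|z|>1\}))$. For every neighbourhood $I$ of $\partial$,
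there is $0\le g\in C_c^\infty(I)$ with $\int g=\delta$ and $bg+K_0g\le1$.
\item Let $c,C>0$. Suppose that, for every neighbourhood $I$ of $\partial$,
there is $0\le g\in C_c^\infty(I)$ with $\int g\ge c$ and $bg+K_0g\le C$. Then
$\Os$ diverges at $\partial$.
\item Let $f\ge0$ be continuous, with $\int|f(x)-f(x-y)||\kappa(y)|\,\dd y$
locally bounded in $x$. If $\int_\partial f<\infty$ and $bf+K_0^*f\ge c>0$ near
$\partial$, then $\Os$ converges at $\partial$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a function in \eqref{eq:O} with integral at least $1$, and multiply it
by a constant so that its integral is $\delta$.

(ii) Multiplying by constants, we may assume $\int g=c$. Then $bg+Kg\le C'$
for a fixed $C'$. Choose $D_j$ with $c\,\nu(\{|z|\ge D_j\})\le2^{-j}$. In any
given $I$, select such functions $g_1,g_2,\dots$ so that the sets
$\supp g_j+[-D_j,D_j]$ are disjoint. By \eqref{eq:decay}, the sum
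$G=g_1+\dots+g_n$ satisfies $bG+KG\le C'+1$. Hence $\Os(I)\ge nc/(C'+1)$ for
every $n$.

(iii) Otherwise, take $g$ from (i), with $\delta$ fixed and $I$ small. Then
\[
    c\delta\le\int g\,(bf+K_0^*f)=\int f\,(bg+K_0g)\le\int_{I+[-1,1]}f .
\]
The right side tends to zero as $I$ shrinks to $\partial$, a contradiction.
\end{proof}

We use Vitali's covering lemma in the following form. A family of nondegenerate
compact intervals with bounded radii has a countable disjoint subfamily such
that each member of the family meets a selected interval $B$ of at least half
its radius. That member then lies in the concentric dilate $5B$.

\subsection{Proof of Theorem~\ref{thm:range}}

\begin{lemma}[An energy estimate]\label{lem:energy}
Let $d<d_\nu$ be real. If $b+d>0$ near $\partial$ and
$\int_\partial\dd x/(b+d)<\infty$, then $\Os$ converges at $\partial$.
\end{lemma}

\begin{proof}
Suppose not, and take $g$ from Lemma~\ref{lem:test}(i). The function $\Re k$ is
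even, continuous, and at least $d$ outside a compact set. Since
$|\widehat g|\le\delta$, Plancherel's theorem gives
$\int gK_0g\ge d\int g^2-C\delta^2$, with $C$ independent of $I$. Multiplying
$bg+K_0g\le1$ by $g$, we get $\int(b+d)g^2\le\delta+C\delta^2$. By the
Cauchy--Schwarz inequality,
\[
    \delta^2\le(\delta+C\delta^2)\int_I\frac{\dd x}{b+d}.
\]
This fails when $I$ is small enough.
\end{proof}

The next proof dualizes a weak-type inequality, a device from the theory of
analytic capacity; see Davie and {\O}ksendal~\cite{DO}.

\begin{lemma}\label{lem:weak}
If $\psi(\xi)=O(\xi)$ as $\xi\to\infty$ and
$\int_\partial\dd x/(1+b^+)=\infty$, then $\Os$ diverges at $\partial$.
\end{lemma}

\begin{proof}
The multiplier $k$ is bounded, and
\[
    \nu(\{r<|z|\le1\})\le r\int_0^{2/r}\Re\psi_0(\xi)\,\dd\xi\le C/r .
\]
Thus $|\kappa(y)|\le C/|y|$. Since $\kappa$ is monotone on each half-line, it
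satisfies H\"ormander's condition
\[
    \sup_{t\ne0}\int_{|y|>2|t|}|\kappa(y-t)-\kappa(y)|\,\dd y<\infty .
\]
A convolution operator with a bounded multiplier, whose kernel satisfies this
condition away from the origin, is of weak type $(1,1)$
\cite[Theorem~5.1]{Duo}. So there is $C_0$ with
\begin{equation}\label{eq:weak}
    |\{|K_0^*v|>1\}|\le C_0\|v\|_1,\quad v\in C_c^\infty(\R).
\end{equation}

Let $f=1/(1+b^+)$, and let $I$ be a neighbourhood of $\partial$. Choose a
compact interval $J\subset I$ with $\int_Jf\ge C_0+1$. Choose $\eps<1$ so that
$J+[-\eps,\eps]\subset I$ and $(f\mathbf 1_J)*\phi_\eps\le2f$. Consider the
convex set
\[
    \mathcal G:=\Bigl\{\varphi*\phi_\eps:\ 0\le\varphi\le f\mathbf 1_J,\
    \int\varphi=1\Bigr\}\subset C_c^\infty(I).
\]
Every $g\in\mathcal G$ satisfies $\int g=1$ and $bg\le2$, and $K_0g$ vanishes
outside $J':=J+[-2,2]$. By Lemma~\ref{lem:test}(ii), it is enough to find
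$g\in\mathcal G$ with $K_0g<2$.

If there is none, the Hahn--Banach theorem separates $K_0\mathcal G$ from the
open convex set $\{v\in C(J'):\max v<2\}$. This gives a probability measure $m$
on $J'$ such that
\[
    2\le\int K_0(\varphi*\phi_\eps)\,\dd m
    =\int\varphi\,K_0^*(m*\phi_\eps)\,\dd x
\]
for every $\varphi$ as above. By \eqref{eq:weak}, the choice of $J$ and the
bound $f\le1$, one such $\varphi$ vanishes wherever $|K_0^*(m*\phi_\eps)|>1$.
For this $\varphi$ the right side is at most $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
(i) Here $d_\nu$ is finite. Choose $d<d_\nu$ with
$\liminf_{x\to\partial}b(x)>-d$. The functions $b+d$, $b+d_\nu$ and $1+b^+$ are
comparable near $\partial$, so Lemmas~\ref{lem:energy} and~\ref{lem:weak}
apply.

(ii) Fix $\eta>0$. Since $k$ is unbounded, for each integer $n\ne0$ we can
choose $\xi_n\ge100$ with $|k(\xi_n)|\ge|n|^{1+\eta}$. Let
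$\theta_n=\arg k(\xi_n)$. Take a cutoff $\chi$ supported in $(0,1)$ and equal
to $1$ on $[1/4,3/4]$, and put
\[
    f(x):=\frac1{1+x^2}
    +\sum_{n\ne0}\chi(x-n)\frac{1+\cos(\xi_nx)}{|k(\xi_n)|}.
\]
This function is smooth, positive and integrable. By the commutator bound,
\[
    K_0^*f(x)=\sum_{n\ne0}\chi(x-n)\cos(\xi_nx-\theta_n)+o(1),
    \quad|x|\to\infty .
\]
Let
\[
    E_n:=\{x\in(n+\tfrac14,n+\tfrac34):\cos(\xi_nx-\theta_n)>\tfrac12\}.
\]
Then $|E_n|\ge1/7$, and $E_n$ has at most $\xi_n$ components. If
\begin{equation}\label{eq:free}
    b>0\text{ on }\R\quad\text{and}\quad
    b(x)\ge2(1+x^2)\text{ for }x\notin\textstyle\bigcup_nE_n,
\end{equation}
then $bf+K_0^*f\ge1/2-o(1)$. Lemma~\ref{lem:test}(iii) and
Theorem~\ref{thm:mean} then give $\sup_x\E T_-^x<\infty$.

Let $\omega_n$ be a cutoff vanishing outside $E_n$. On each component of $E_n$,
let it increase to $1$, equal $1$ on the middle half, and then decrease. Define
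$b$ by
\begin{equation}\label{eq:example}
    \frac1{b(x)}=\frac1{2(1+x^2)}+W(x),\qquad
    W:=\sum_{n\ne0}\frac{\omega_n}{|n|}.
\end{equation}
This drift is smooth, tends to infinity and satisfies \eqref{eq:free}. Since
$\int\omega_n\ge1/14$, both Osgood integrals diverge.
\end{proof}

\begin{remark}\label{rem:no-test}
Condition \eqref{eq:free} also admits drifts $b\ge1$ that equal $1$ on a set of
infinite measure in each tail. These lead to explosion, while $b\equiv1$ does
not. So, if $\psi(\xi)\ne O(\xi)$, there is no function $\Theta\ge0$ for which
the convergence of $\int_{-\infty}^0\Theta(b)\,\dd x$ characterizes explosion
among drifts $b\ge1$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:var}}
Extend $f$ by a constant from a closed half-line, so that it is bounded and has
finite $p$-variation on $\R$. Let $s=\gamma-1$. Then $p=1+1/s$ and
$\int|y|^s|\kappa(y)|\,\dd y<\infty$. The envelopes
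\[
    \overline f(x):=\sup_y\bigl(f(y)-|x-y|^s\bigr),\qquad
    \underline f(x):=\inf_y\bigl(f(y)+|x-y|^s\bigr)
\]
are bounded and $s$-H\"older, and $0\le\underline f\le f\le\overline f$.

We claim that $D:=\overline f-\underline f$ is integrable. If $D(x)>0$, there is
$y$ such that
\[
    \Delta_x:=|f(y)-f(x)|\ge|x-y|^s+D(x)/3 .
\]
The interval $B_x$ with centre $x$ and radius $\Delta_x^{1/s}$ contains $y$.
Vitali's lemma gives disjoint intervals $B_{x_j}$ such that each $x$ with
$D(x)>0$ lies in some $5B_{x_j}$ with $\Delta_x\le2\Delta_{x_j}$. Hence
$\int D\le60\sum_j\Delta_{x_j}^p$. This sum is finite, because the intervals
are disjoint and $f$ has finite $p$-variation.

(i) The function $\overline f$ is uniformly continuous and integrable at
$\partial$, so it tends to zero there. By dominated convergence, so does
$K_0^*\overline f$. Since $b\overline f\ge1$ near $\partial$,
Lemma~\ref{lem:test}(iii) applies.

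(ii) Now $\int_\partial\underline f=\infty$. In any small neighbourhood $I$,
choose a cutoff $\chi$ with $|\chi'|\le1$ and $\int\chi\underline f\ge1$. For
small $\eps$, the function $g=(\chi\underline f)*\phi_\eps$ belongs to
$C_c^\infty(I)$ and satisfies $bg\le2$. Moreover,
\[
    |K_0g|\le(1+\|f\|_\infty)\int|y|^s|\kappa(y)|\,\dd y .
\]
So Lemma~\ref{lem:test}(ii) applies.

To prove optimality, let $q>p$. Choose $\alpha\in(1,\gamma)$ and $\eta>0$ with
$q>1+(1+\eta)/(\alpha-1)$, and let the noise be symmetric $\alpha$-stable. Then
$|k(\xi)|\asymp\xi^{\alpha-1}$ for large $\xi$, so in \eqref{eq:example} we may
take $\xi_n=C|n|^{(1+\eta)/(\alpha-1)}$. The total variation of $W^q$ is at
most $2\sum_n\xi_n|n|^{-q}<\infty$. Since
$|W(x)-W(y)|^q\le|W(x)^q-W(y)^q|$, the function $W$ has finite $q$-variation,
and so does $f=1/b$. Yet $\int_\partial f=\infty$ and $\Os$ converges at
$\partial$. \qed

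\subsection{Proof of Theorem~\ref{thm:suff}}
(i) In case (a), $K$ has an odd kernel, so $\int gKg=0$. If $b>0$ on $I$, every
$g$ in \eqref{eq:O} therefore satisfies $\int bg^2\le\int g$. The
Cauchy--Schwarz inequality gives $\Os(I)\le\int_I\dd x/b$. The bound on the
mean follows from \eqref{eq:formula} and Lemma~\ref{lem:lsw}(ii). In case (b),
choose a real $d<d_\nu$ with $\liminf_{x\to\partial}b(x)>-d$. Then
$1/(b+d)\le C/b$ near $\partial$, and Lemma~\ref{lem:energy} applies. Case (c)
is proved in Section~\ref{sec:order}.

(ii) By \eqref{eq:bad}, there are $\xi_j\to\infty$ such that
$M_j:=-\Re k(\xi_j)\to\infty$ and $|k(\xi_j)+M_j|=o(M_j)$. The function
$i\xi(k(\xi)+M_j)=\psi_0(\xi)+iM_j\xi$ is a characteristic exponent, so the
square root of its modulus is subadditive. Hence
\begin{equation}\label{eq:harmonics}
    |k(m\xi_j)+M_j|\le|m|\,|k(\xi_j)+M_j|,\quad m\in\mathbb Z\setminus\{0\}.
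\end{equation}

Fix $n\ge1$. Let $F\ge0$ be smooth and $2\pi$-periodic with mean $1$, and let
its support occupy a fraction at most $2^{-n}$ of each period. Put
$F_j(x)=F(\xi_jx)$. Expanding $F$ in a Fourier series and using
\eqref{eq:harmonics}, we find that $M_j^{-1}(M_j+K_0)F_j\to1$ uniformly. Let
$\chi_j$ be a cutoff equal to $1$ on $[0,M_j]$ and supported in $[-2,M_j+2]$,
with $|\chi_j'|\le1$. Take $j$ large, and set $N_n:=M_j\ge n$ and
$g_n:=M_j^{-1}\chi_jF_j$. By \eqref{eq:comm} and periodicity,
\[
    N_ng_n+K_0g_n\le2,\qquad\int g_n\ge\tfrac12,\qquad
    |\supp g_n|\le2^{1-n}N_n .
\]

Translate the functions $g_n$ into disjoint open intervals tending to
$\partial$. In these intervals choose cutoffs $\omega_n$, equal to $1$ on
$\supp g_n$, with $\int\omega_n\le2^{2-n}N_n$. Define
\[
    \frac1{b(x)}:=\frac1{1+x^2}+\sum_{n\ge1}\frac{\omega_n(x)}{N_n}.
\]
Then $b$ is smooth, tends to infinity and has an integrable reciprocal. Since
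$b\le N_n$ on $\supp g_n$, Lemma~\ref{lem:test}(ii) shows that $\Os$ diverges
at $\partial$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
If $\alpha<1$, then $\psi(\xi)=O(\xi)$. If $\alpha>1$, then
$\Re\psi(\xi)\asymp\xi^\alpha$ and $h(r)\asymp r^{-\alpha}$ for $r\le1$. If
$\alpha=1$, then $\Re\psi(\xi)\asymp\xi$ and
$\Im\psi(\xi)=(c_+-c_-)\xi\log\xi+O(\xi)$. Now apply Theorems~\ref{thm:range}
and~\ref{thm:suff}.
\end{proof}

\section{Noise of Order Greater than One}\label{sec:order}

In this section the noise has order greater than one. Put $s=\alpha-1$ and
$\Phi=1/h$. The constants $c,C$ depend only on $\nu$, the constants in
\eqref{eq:scaling} and, where it is used, those in \eqref{eq:remez}. The
function $r^2h(r)$ is nondecreasing, and is constant for $r\ge1$. So
$\alpha\le2$, and
\begin{equation}\label{eq:Phi}
    c(R/r)^\alpha\le\Phi(R)/\Phi(r)\le(R/r)^2,\quad0<r\le R<\infty .
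\end{equation}

\subsection{Kernel and covering estimates}
We have $|\kappa(y)|\le h(|y|)$ and
$\int_{|y|\le r}|y\kappa(y)|\,\dd y=r^2h(r)/2$. Hence \eqref{eq:Phi} gives
\begin{equation}\label{eq:kernel}
    \int\bigl(1\wedge(|y|/r)\bigr)|\kappa(y)|\,\dd y\le Crh(r).
\end{equation}
If $\chi$ is a cutoff supported in $[x_0-2r,x_0+2r]$ with $|\chi'|\le4/r$, then
\begin{equation}\label{eq:cutoff}
    \int|\chi(x)-\chi(x\pm y)||\kappa(y)|\,\dd y\le Cr\,h(r+|x-x_0|).
\end{equation}
For $|x-x_0|\le4r$ this follows from \eqref{eq:kernel}. Otherwise the integrand
is supported in an interval of length $4r$ on which $|y|\ge|x-x_0|/2$.

\begin{lemma}[Higher integrability]\label{lem:sobolev}
Define $q>1$ by $1-1/q=s/2$. For $v\in C_c^\infty(\R)$ and $r>0$,
\[
    \|v\|_q\le Cr^{1/q-1}\bigl(\|v\|_1+r^{-1}\Phi(r)\|K_0v\|_1\bigr).
\]
\end{lemma}

\begin{proof}
Let $t=1/|\xi|$. By \eqref{eq:kernel}, both $|k(\xi)|$ and
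\[
    |\psi_0'(\xi)|\le2\int_{|z|\le1}|z|\bigl(1\wedge(|z|/t)\bigr)\nu(\dd z)
\]
are at most $Cth(t)$. Thus $|k'(\xi)|\le Ct^2h(t)$. For a small fixed
$\lambda$, \eqref{eq:Phi} gives
\[
    2h(t)\le h(\lambda t)
    \le h(t)+(\lambda t)^{-2}\int_{|z|\le t\wedge1}z^2\,\nu(\dd z).
\]
It follows that $\Re\psi_0(\xi)\ge ch(t)$, and so $|k(\xi)|\ge cth(t)$.

Take a smooth dyadic partition $1=\zeta_0(\xi)+\sum_{m\ge1}\zeta(2^{-m}\xi)$,
where $\zeta_0\in C_c^\infty(\R)$ and
$\zeta\in C_c^\infty(\R\setminus\{0\})$. By the preceding bounds, the function
$\xi\mapsto\zeta(\xi)/k(\xi/t)$ has $C^1$ norm at most $C\Phi(t)/t$ for every
$t>0$. By Plancherel's theorem and the Cauchy--Schwarz inequality, its inverse
Fourier transform obeys the same bound in $L^1$ and in $L^\infty$. So the
kernel $H_t$ with Fourier transform $\zeta(t\xi)/k(\xi)$ satisfies
\[
    \|H_t\|_q\le Ct^{1/q-1}\frac{\Phi(t)}t
    \le C2^{-ms/2}r^{1/q-1}\frac{\Phi(r)}r,\quad t=2^{-m}r .
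\]
The kernel $Q$ with Fourier transform $\zeta_0(r\xi)$ has
$\|Q\|_q=Cr^{1/q-1}$. Now apply Young's inequality to
$v=Q*v+\sum_{m\ge1}H_{2^{-m}r}*K_0v$.
\end{proof}

\begin{lemma}[Selection of intervals]\label{lem:select}
Let $B_j=[x_j-r_j,x_j+r_j]$ be disjoint, with $\sum_j\Phi(r_j)<\infty$. There
is a set $G$ of indices such that
$\sum_{i\in G}\Phi(r_i)\ge\frac12\sum_j\Phi(r_j)$ and
\[
    \sum_j\Phi(r_j)\,h\bigl(r_i+\dist(x_i,5B_j)\bigr)\le C,\quad i\in G .
\]
\end{lemma}

\begin{proof}
Let $\Lambda>1$. Say that $j$ \emph{shadows} $i$ if $r_j\ge\Lambda r_i$ and
$|x_i-x_j|\le10r_j(r_j/r_i)^{s/2}$. Fix $j$. The shadowed intervals with
$2^m\le r_j/r_i<2^{m+1}$ have total length at most $C2^{ms/2}r_j$. By
\eqref{eq:Phi}, each of them satisfies
$\Phi(r_i)/r_i\le C2^{-ms}\Phi(r_j)/r_j$. Summing over $m$ gives
\[
    \sum_{i:\ j\text{ shadows }i}\Phi(r_i)\le C\Lambda^{-s/2}\Phi(r_j).
\]
Fix $\Lambda$ so that the right side is at most $\Phi(r_j)/2$, and let $G$ be
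the set of unshadowed indices. The first assertion follows.

Let $i\in G$, $D_j=r_i+|x_i-x_j|$ and $\theta=1/(1+s/2)<1$. Considering
separately the cases $r_j<\Lambda r_i$ and $r_j\ge\Lambda r_i$, we see that
\[
    r_j/r_i\le C(D_j/r_i)^\theta,\qquad
    r_i+|y-x_i|\asymp D_j\quad\text{for }y\in5B_j .
\]
By \eqref{eq:Phi}, the $j$th term of the sum is therefore at most
\[
    C\Bigl(\frac{r_j}{D_j}\Bigr)^{1+s}
    \le\frac C{r_i}\int_{B_j}
    \Bigl(1+\frac{|y-x_i|}{r_i}\Bigr)^{-1-(1-\theta)s}\dd y .
\]
Since the intervals are disjoint, these bounds have a sum at most $C$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:suff}(i)(c) and~\ref{thm:scale}}

\begin{proposition}[Divergence forces slow regions]\label{prop:slow}
Let $b\ge0$ near $\partial$, and let $\Os$ diverge at $\partial$. For every
small neighbourhood $I$ of $\partial$, there are disjoint intervals $B_i$ of
radii $r_i\le1/4$ and Borel sets $E_i\subset B_i\cap I$ such that
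\[
    \sum_i\Phi(r_i)\ge c,\qquad|E_i|\ge cr_i,\qquad
    b\le Cr_ih(r_i)\ \text{ on }E_i .
\]
\end{proposition}

\begin{proof}
Take $g$ from Lemma~\ref{lem:test}(i), with a fixed $\delta<\Phi(1/4)$. Put
$\mu:=1-K_0g$, so that $\mu\ge bg\ge0$ on $\R$. If $g(x)>0$, there is a largest
$r>0$ with $\int_{x-r}^{x+r}g\ge\Phi(r)$, because $\Phi(r)=o(r)$ at zero. This
radius is at most $1/4$. Vitali's lemma gives disjoint intervals
$B_j=[x_j-r_j,x_j+r_j]$ such that the $5B_j$ cover $\{g>0\}$ and
\[
    \int_{B_j}g=\Phi(r_j),\qquad\int_{5B_j}g\le\Phi(5r_j)\le25\Phi(r_j).
\]
Keep the indices $i\in G$ given by Lemma~\ref{lem:select}. Then
$\sum_{i\in G}\Phi(r_i)\ge\delta/50$.

Fix $i\in G$ and write $r=r_i$. Lemma~\ref{lem:select} gives
$\int g(y)h(r+|y-x_i|)\,\dd y\le C$. Let $\chi$ be a cutoff equal to $1$ on
$B_i$ and supported in $2B_i$, with $|\chi'|\le4/r$. By \eqref{eq:cutoff} and
\eqref{eq:comm},
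\[
    \int\chi\mu=\int\chi-\int gK_0^*\chi\le Cr,\qquad
    \|K_0(\chi g)\|_1\le\int\chi(1+\mu)+Cr\le Cr .
\]
Lemma~\ref{lem:sobolev} now gives $\|\chi g\|_q\le Cr^{1/q-1}\Phi(r)$.

The set $A=\{x\in B_i:g(x)\ge\Phi(r)/(4r)\}$ satisfies $\int_Ag\ge\Phi(r)/2$.
By H\"older's inequality, $|A|\ge cr$. Since $\int_A\mu\le Cr$, we have
$\mu\le C$ on a set $E_i\subset A$ with $|E_i|\ge|A|/2$. On this set,
$b\le\mu/g\le Crh(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}\textup{(i)(c)}]
If $\Os$ diverged at $\partial$, Proposition~\ref{prop:slow} would give
$\int_I\dd x/b\ge c\sum_i\Phi(r_i)\ge c$ for every small neighbourhood $I$.
This contradicts $\int_\partial\dd x/b<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Since $rh(r)\to\infty$ as $r\to0$, the function $\varrho$ is well defined. It
is upper semicontinuous, and the integrand in \eqref{eq:scale-test} is
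$\Phi(\varrho)/\varrho$.

Suppose first that \eqref{eq:scale-test} fails. Given a neighbourhood $I$,
choose a compact interval $J$ with $J+[-1,1]\subset I$ and
$\int_J\Phi(\varrho)/\varrho\,\dd x\ge1$. Apply Vitali's lemma to the intervals
with centres $x\in J$ and radii $\varrho(x)$. Each $x\in J$ lies in a selected
$5B_j$ with $\varrho(x)\le2r_j$, so \eqref{eq:Phi} gives
$c\le\sum_j\Phi(r_j)<\infty$. Take $G$ from Lemma~\ref{lem:select}, and a finite
set $G'\subset G$ with $\sum_{j\in G'}\Phi(r_j)\ge c$. Put
\[
    g:=\sum_{j\in G'}\frac{\Phi(r_j)}{r_j}\chi_j,
\]
where $\chi_j$ is a cutoff supported in $B_j$ and equal to $1$ on
$\frac12B_j$, with $|\chi_j'|\le4/r_j$. Then $\int g\ge c$, and $bg\le1$ by the
definition of $\varrho$.

Given $x\in\R$, let $i\in G'$ minimize $r_i+|x-x_i|$. Then
$r_i+|x_i-x_j|\le2(r_j+|x-x_j|)$ for $j\in G'$. By \eqref{eq:cutoff} and
Lemma~\ref{lem:select},
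\[
    |K_0g(x)|\le C\sum_{j\in G'}\Phi(r_j)h(r_j+|x-x_j|)
    \le C\sum_j\Phi(r_j)h(r_i+|x_i-x_j|)\le C .
\]
Hence $\Os$ diverges at $\partial$, by Lemma~\ref{lem:test}(ii).

Conversely, suppose that $\Os$ diverges at $\partial$ and that \eqref{eq:remez}
holds. For the intervals of Proposition~\ref{prop:slow}, \eqref{eq:remez} and
\eqref{eq:Phi} give
\[
    \sup\nolimits_{2B_i}b\le Cr_ih(r_i)\le\lambda r_ih(\lambda r_i)
\]
with a small fixed $\lambda>0$. So $\varrho\ge\lambda r_i$ on $B_i$, and
$\int_{B_i}\Phi(\varrho)/\varrho\,\dd x\ge c\Phi(r_i)$. The integral of
$\Phi(\varrho)/\varrho$ over $I+[-1,1]$ is thus at least $c$ for every $I$.
Hence \eqref{eq:scale-test} fails.
\end{proof}

\section{The Explicit Test for Cauchy Noise}\label{sec:cauchy}

For $\nu(\dd z)=\dd z/(\pi z^2)$, the operator $K$ is the Hilbert transform
\[
    Hg(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{g(y)}{x-y}\,\dd y .
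\]
For a bounded function $\varphi$ with compact support, put
\[
    \mathcal C\varphi(z):=\frac1\pi\int\frac{\varphi(y)}{y-z}\,\dd y,
    \quad\Im z>0 .
\]
If $\varphi$ is smooth, then $\mathcal C\varphi$ is bounded and smooth up to
$\R$, with boundary values $-H\varphi+i\varphi$. The proof below is based on
the classical exponential representation of analytic functions with positive
imaginary part; see Aronszajn and Donoghue~\cite{AD}. We need only two standard
facts. A bounded harmonic function on the half-plane is the Poisson integral of
its boundary values. A nonzero bounded analytic function has nonzero boundary
values almost everywhere.

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
\emph{Step 1.} We compute $\Os(I)$. Let $0\le g\in C_c^\infty(I)$ be nonzero,
and let $F=1+\mathcal Cg$. Then $\arg F\in(0,\pi)$ is the Poisson integral of
its boundary function $\vartheta$. Since
$F(iy)=1+\frac i{\pi y}\int g+O(y^{-2})$, monotone convergence gives
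\begin{equation}\label{eq:trace}
    \int g=\lim_{y\to\infty}\pi y\arg F(iy)=\int\vartheta .
\end{equation}
The inequality $bg+Hg\le1$ says that $\Re F\ge b\Im F$ on $\R$. It forces
$\vartheta\le\arccot b$ where $g>0$, and $\vartheta=0$ almost everywhere else.
Thus $\Os(I)\le\int_I\arccot b$.

Conversely, let $\vartheta\in C_c^\infty(I)$ be nonzero, with
$0\le\vartheta\le\arccot b$, and put $F=\exp(\mathcal C\vartheta)$. The boundary
function $g:=\Im F=e^{-H\vartheta}\sin\vartheta$ is nonnegative and belongs to
$C_c^\infty(I)$. The bounded analytic function $F-1-\mathcal Cg$ is real on
$\R$ and vanishes at infinity, so it is zero. Hence
$1-Hg=e^{-H\vartheta}\cos\vartheta\ge bg$, and \eqref{eq:trace} gives
$\Os(I)\ge\int\vartheta$. Taking the supremum over $\vartheta$ proves that
$\Os(I)=\int_I\arccot b$.

\emph{Step 2.} We show that Condition~\ref{cond:return} is equivalent to
\begin{equation}\label{eq:cauchy-return}
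    \int_2^\infty\frac{\arccot(-b(x))}x\,\dd x=\infty .
\end{equation}
Translating $b$ does not affect \eqref{eq:cauchy-return}, so it is enough to
treat the level $a=2$.

Let $g\in C_c^\infty((1,\infty))$ be a probability density, and let
$F=\mathcal Cg$. On the real line, $F$ is positive for $x\le1$ and negative for
large $x$. So $\beta:=(\pi-\arg F)\mathbf 1_{(1,\infty)}$ has compact support.
The function $\pi(1-z)F(z)$ tends to $1$ at infinity, and it has a bounded
argument with boundary values $-\beta$. Therefore
\begin{equation}\label{eq:exp}
    \pi(1-z)F(z)=\exp(-\mathcal C\beta(z)).
\end{equation}
Letting $z\to0$ gives
\begin{equation}\label{eq:at-zero}
    \int\frac{g(x)}x\,\dd x
    =\exp\Bigl(-\frac1\pi\int_1^\infty\frac{\beta(x)}x\,\dd x\Bigr).
\end{equation}
The inequality $bg+Hg\ge0$ says that $\Re F\le b\Im F$. It holds on
$[2,\infty)$ if and only if $\beta\le\arccot(-b)$ almost everywhere there.
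Under Condition~\ref{cond:return}, the left side of \eqref{eq:at-zero} can be
made at most $2/n$ subject to this inequality. This proves
\eqref{eq:cauchy-return}.

Now assume \eqref{eq:cauchy-return}. Choose a smooth
$\beta:(1,\infty)\to[0,\pi]$ that equals $\pi$ on $(1,3/2]$, vanishes for large
$x$, and is at most $\arccot(-b)$ on $[2,\infty)$. We can make
$\int\beta(x)x^{-1}\,\dd x$ as large as we wish. Extend $\beta$ by zero and
define $F$ by \eqref{eq:exp}. Near $z=1$, the function
$\mathcal C\beta(z)+\log(1-z)$ extends analytically. So $F$ is smooth up to
$\R$, and $F(z)\sim-1/(\pi z)$ at infinity. Its boundary argument is $0$ for
$x\le1$ and $\pi-\beta$ for $x>1$. Hence $g:=\Im F|_\R$ is nonnegative and
belongs to $C_c^\infty((1,\infty))$. As in Step~1, $F=\mathcal Cg$, and the
behaviour at infinity gives $\int g=1$. We have $bg+Hg\ge0$ on $[2,\infty)$.
Finally, $\int_{-\infty}^ng\le n\int g(x)x^{-1}\,\dd x$, which can be made at
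most $1/n$ by \eqref{eq:at-zero}.

\emph{Step 3.} Since $\arccot t\asymp1/(1+t^+)$ on $\R$, the criterion for
almost-sure explosion follows from Steps~1 and~2 and Theorem~\ref{thm:as}. If
$\int_\R\arccot b=\infty$, then $\sup_x\E T_-^x=\infty$ by
Proposition~\ref{prop:O}(i). Otherwise the set $\{b<0\}$ has finite measure, so
\eqref{eq:cauchy-return} holds. Proposition~\ref{prop:return} and
Lemma~\ref{lem:lsw}(ii) then exclude right explosion, and \eqref{eq:formula}
completes the proof.
\end{proof}

\end{document}
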